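\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Sum-set Inequalities from a Single Resampled Codeword:\\ A Short Proof of the Aligned Image Sets Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\allowdisplaybreaks

\begin{abstract}
We give a short proof of the sum-set inequalities of Davoodi and Jafar in their general multi-letter, multi-antenna form. The proof draws a second codeword from the posterior distribution of the first and applies the chain rule. The distance between the two codewords then enters two elementary entropy bounds with opposite signs, and cancels. No aligned image set is counted, and all blocklengths and antenna configurations are treated at once. The argument needs only a lower bound on the differential entropy of the channel coefficients, and it leaves a remainder of $\log\log P+O(1)$ per channel use. Examples show that this remainder cannot be improved in general, and that a conditional independence assumption implicit in the original proof cannot be dropped.
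\end{abstract}

\section{Introduction}
A receiver in a wireless network observes linear combinations of the transmitted codewords. Converse bounds on generalized degrees of freedom (GDoF) therefore turn on how small the entropy of such combinations can be made. If the transmitters know the channel exactly, zero-forcing and interference alignment can make it very small. Lapidoth, Shamai and Wigger \cite{LSW} conjectured that in the two user broadcast channel these gains vanish when the channel is known only to finite precision. Davoodi and Jafar \cite{AIS} proved this for coefficients with bounded densities, by estimating the expected number of codewords that share an image at a receiver. Their method is known as the aligned image sets (AIS) approach.

In \cite{DJ} the same authors developed the method into a family of sum-set inequalities. These compare the entropy of the received signals with the joint entropy of arbitrary linear combinations of power level partitions of the inputs. The most general one, \cite[Theorem 4]{DJ}, supplies the converse for the MIMO broadcast channel with partial channel knowledge \cite{BC}, and inequalities from this family have also been applied to multi-hop interference networks \cite{WJ}. The only proof that we know of is the AIS proof. It first makes the codeword a function of the signals on the right side of the inequality. It then sums alignment probabilities over all values of those signals, by a case analysis that leads to harmonic series, and finally extends the summation to many antennas and channel uses.

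Our purpose is to replace these steps with the chain rule. Let $X$ be the codeword, $G$ the channel and $Z$ the received signal, and let $U$ be the function of $X$ with which $Z$ is to be compared. Draw a second codeword $X'$ from the posterior of $X$ given $(Z,G)$. Since $X$ is independent of $G$,
\begin{equation}\label{idea}
H(Z\mid G)\ \ge\ I(X;X')+I(X;G\mid X')\ \ge\ H(U)-H(U\mid X')+I(X;G\mid X').
\end{equation}
Suppose that the two codewords are at distance about $R$ in some channel use. Then $X'$ leaves about $\log R$ bits of uncertainty in $U$ per receive antenna. But two codewords at distance $R$ with the same image also reveal about $\log R$ bits of $G$ per receive antenna. So the last two terms of \eqref{idea} cancel, whatever the distribution of $R$ may be.

The ingredients have precedents. That distant codewords align only for a thin set of channels is the basic observation of \cite{AIS,DJ}, and it also underlies Kaufman's proof of Marstrand's projection theorem \cite{Kaufman}. Conditionally independent copies are a standard device for information inequalities \cite{ZY} and entropy sum-set estimates \cite{Tao}, and have recently been used for Gaussian regression \cite{OAI}. The closest relative of \eqref{idea} that we know is due to Lutz and Stull \cite[Section 3]{LS}. They split the Kolmogorov complexity of a second point with the same projection into a part shared with the first point and a part that describes the direction of projection. Our contribution is to run such an argument with Shannon entropy and a posterior sample, in a way that yields the full inequality of \cite{DJ}.

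Section \ref{defs} fixes the setting and Section \ref{results} states the inequalities, from the simplest to the most general. Section \ref{examples} contains two examples that show their limits. The complete proof is in Appendices \ref{appA} and \ref{appB}. It relies only on textbook properties of entropy \cite{CT}.

{\it Notation:} We write $[n]=\{1,\dots,n\}$ and $(x)^+=\max(x,0)$. Logarithms are to base $2$, $H$ is entropy, $h$ is differential entropy, and $\|\cdot\|$ is the maximum norm. As in \cite{DJ}, $\lfloor\cdot\rfloor$ rounds toward zero. Asymptotic notation refers to $P\to\infty$, uniformly in the blocklength and the input distribution.

\section{Definitions}\label{defs}
The following definitions restate the setting of \cite{DJ}.

\begin{definition}[Power Levels]
For $P\ge1$ and $\lambda\ge 0$, put $Q=\sqrt P$, $\bar P^{\lambda}=\lfloor Q^\lambda\rfloor$, $\bar P=\bar P^1$ and $\mathcal X_\lambda=\{0,1,\dots,\bar P^\lambda-1\}$. For an integer $x\ge0$ and levels $a,b\ge0$, the part of $x$ between $a$ and $b$ is
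\[
(x)_a^b=\left\lfloor \frac{x \bmod \bar P^{b}}{\bar P^{a}}\right\rfloor .
\]
\end{definition}
Since $Q^\lambda/2\le\bar P^\lambda\le Q^\lambda$, we have
\begin{equation}\label{size}
0\le (x)_a^b\le \min\left(x,\,2Q^{b-a}\right).
\end{equation}

\begin{definition}[Channel Coefficients]
Fix constants $\Delta\ge1$ and $f_{\max}>0$. The set $\G$ consists of random variables with values in $[-\Delta,\Delta]$. Any $d$ of them, given any finitely many others, have a joint density at most $f_{\max}^d$. An \emph{arbitrary coefficient} is any constant in $[-\Delta,\Delta]$.
\end{definition}

\begin{definition}[Linear Combinations]\label{signals}
Fix levels $\lambda_{k,i}\ge 0$ for $k\in[K]$, $i\in[M]$. Put $\Lambda_{k,i}=\lambda_{k,1}+\dots+\lambda_{k,i}$, $\Lambda_{k,0}=0$ and $\Lambda=\max_k\Lambda_{k,M}$. The inputs are random variables $X_j(t)\in\mathcal X_\Lambda$, $j\in[N]$, $t\in[n]$, which may depend on one another. For $k\in[K]$ and $s\in[l_k]$, let
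\begin{align}
Z_k(t)&=\sum_{j\in[N]}\lfloor g_{kj}(t)X_j(t)\rfloor,\label{Zk}\\
Z_{k,s}(t)&=\sum_{i\in I_{k,s}}\sum_{j\in[N]}\left\lfloor\theta_{ksij}(t)\left((X_j(t))_{\Lambda_{k,i-1}}^{\Lambda_{k,i}}\right)_{\delta_{ksij}}^{\gamma_{ksij}}\right\rfloor.\label{Zks}
\end{align}
Here the $g_{kj}(t)$ are distinct members of $\G$, the $\theta_{ksij}(t)$ are arbitrary coefficients, the sets $I_{k,s}\subset[M]$ are nonempty, and the constants $\gamma_{ksij},\delta_{ksij}\ge0$ trim the partitions.
\end{definition}
We collect the inputs in $X$, the $KNn$ coefficients $g_{kj}(t)$ in $G$, the signals \eqref{Zk} in $Z$, and the signals \eqref{Zks} in $U$. We also write $X(t)=(X_j(t))_{j\in[N]}$, $G_k(t)=(g_{kj}(t))_{j\in[N]}$ and $U_k(t)=(Z_{k,s}(t))_{s\in[l_k]}$.

\begin{definition}[Height, Base and Excess]
The \emph{height} and the \emph{base} of $Z_{k,s}$ are
\[
\T_{k,s}=\max_{i\in I_{k,s},\,j\in[N]}\min\left(\lambda_{k,i},(\gamma_{ksij}-\delta_{ksij})^+\right),\qquad
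a_{k,s}=\Lambda_{k,(\min I_{k,s})-1}.
\]
The \emph{excess} at antenna $k$ is $\epsilon_k=\max_{s\in[l_k]}\left(\sum_{r>s}\T_{k,r}-a_{k,s}\right)^+$.
\end{definition}

\begin{definition}[Side Information]
A random variable $W$ is \emph{acceptable} if the conditional density of $G$ given $W$ exists and is at most $f_{\max}^{KNn}$.
\end{definition}
Every $W$ allowed in \cite[Section 3, Remark 1]{DJ} is acceptable in this sense.

\section{Results}\label{results}
We begin with the single-letter, single-antenna case.

\begin{theorem}[{\cite[Theorem 1]{DJ}}]\label{thm1}
Let $\lambda_1\ge\lambda_2\ge0$, and let $(X_1,X_2)\in\mathcal X_{\lambda_1+\lambda_2}^2$ be independent of $\G$. Let $Z=\lfloor g_1X_1\rfloor+\lfloor g_2X_2\rfloor$ with distinct $g_1,g_2\in\G$. Let $Z_1$ be a termwise rounded combination, with arbitrary coefficients, of the two top parts $(X_j)_{\lambda_1}^{\lambda_1+\lambda_2}$. Let $Z_2$ be such a combination of these and the two bottom parts $(X_j)_0^{\lambda_1}$. Then
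\[
H(Z\mid\G)\ge H(Z_1,Z_2)-o(\log\bar P).
\]
\end{theorem}
The main theorem of \cite{DJ} extends this to the setting of Definition \ref{signals}.

\begin{theorem}[{\cite[Theorem 4]{DJ}}]\label{thm2}
Let $W$ be acceptable, and let $X$ be independent of $\G$ given $W$. Suppose that
\begin{equation}\label{cond}
\T_{k,s+1}+\dots+\T_{k,l_k}\le a_{k,s}\qquad\text{for all } k\in[K],\ s\in[l_k-1].
\end{equation}
Then
\begin{equation}\label{main}
H(Z\mid W,\G)\ge H(U\mid W)-Kn\,o(\log\bar P).
\end{equation}
\end{theorem}
The conditions on $W$ hold, for example, whenever $(X,W)$ is independent of $\G$. We prove the following explicit and more general statement.

\begin{theorem}\label{thm3}
Let $W$ be any random variable such that $G$ has a conditional density given $W$ and $h(G\mid W)\ge -KNn\log f_{\max}$. The coefficients $\theta_{ksij}(t)$ may be functions of $W$. Then for all $n$, $P$ and $X$,
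\begin{equation}\label{explicit}
H(Z\mid W,\G)\ge H(U\mid W)-2I(X;\G\mid W)-n\left(\sum_{k}\epsilon_k\log Q+\log(2+\Lambda\log Q)+C\right),
\end{equation}
where $C=\sum_k l_k\log c+K\log\left(8N(2\Delta f_{\max})^N\right)$ and $c=9MN\Delta\,4^{MN}$.
\end{theorem}
The remarks below relate these statements to one another and to \cite{DJ}.

\begin{enumerate}
\item Theorem \ref{thm2} follows from Theorem \ref{thm3}. Indeed, the density bound implies the bound on $h(G\mid W)$, conditional independence means that $I(X;\G\mid W)=0$, and \eqref{cond} means that every $\epsilon_k$ is zero. The remainder is at most $n(\log\log P+O(1))$.

\item Theorems 3 and 2 of \cite{DJ} are the cases $K=1$ and $K=n=1$ of Theorem \ref{thm2}. For Theorem \ref{thm1}, take also $M=N=2$, $I_{1,1}=\{2\}$, $I_{1,2}=\{1,2\}$, all $\delta=0$, all $\gamma=\lambda_1+\lambda_2$, and $W$ constant. Here $\epsilon_1=(\lambda_2-\lambda_1)^+$, so \eqref{explicit} also gives the extension to $\lambda_2>\lambda_1$ in \cite[Section 3, Remark 5]{DJ}.

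\item It is further assumed in \cite{DJ} that $K\le N$, that $\min I_{k,s}$ is nonincreasing in $s$, and that the members of $\G$ are bounded away from zero. We do not need these assumptions.

\item The statement in \cite{DJ} asks that $X$ be independent of $\G$, and does not say that this must hold given $W$. Its proof uses the conditional form, through the identity $H(U,Z\mid W,\G)=H(U\mid W)$ (see \cite[Appendix A.1.1]{DJ}). Section \ref{ex1} shows that \eqref{main} can be false without it. Theorem \ref{thm3} covers every acceptable $W$, at the cost of the term $2I(X;\G\mid W)$.

\item\label{remW} Side information that involves other channel coefficients can be handled without this cost. Suppose that $X$ is independent of $\G$, that \eqref{cond} holds, and that $W$ is a function of $X$ and a finite set $\G_o\subset\G\setminus G$. The $\theta$'s may also be taken from $\G_o$. Given $\G_o$, the pair $(X,W)$ is independent of $\G$. Hence $I(X;\G\mid W,\G_o)=0$ and $h(G\mid W,\G_o)=h(G\mid\G_o)\ge-KNn\log f_{\max}$. Theorem \ref{thm3}, with $(W,\G_o)$ as side information, gives
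\[
H(Z\mid W,\G)\ge H(U\mid W,\G_o)-n(\log\log P+O(1)).
\]
\end{enumerate}

The structure of $U$ enters the proof only through the following count.

\begin{lemma}\label{count}
Fix $k$, $t$, the coefficients $\theta$, a point $x'\in\mathcal X_\Lambda^N$ and a number $R\ge1$. As $X(t)$ ranges over the points of $\mathcal X_\Lambda^N$ with $\|X(t)-x'\|\le R$, the vector $U_k(t)$ takes at most $c^{l_k}Q^{\epsilon_k}R$ values.
\end{lemma}
Theorem \ref{thm3} is proved in Appendix \ref{appA} and Lemma \ref{count} in Appendix \ref{appB}.

\section{Two Examples}\label{examples}
Neither example is needed for the proof. In both, $K=M=l_1=n=1$, $\Lambda=1$ and $U=X_1$, so that \eqref{cond} is vacuous.

\subsection{Conditional Independence Cannot Be Dropped}\label{ex1}
Take $N=1$. Let $X_1$ be uniform on $\mathcal X_1$, let $g,g'$ be uniform on $[1,2]$, and let all three be independent. Put $\G=\{g,g'\}$, $Z=\lfloor gX_1\rfloor$ and $W=\lfloor g'X_1\rfloor$. Since $g$ is independent of $(W,g')$, this $W$ meets the requirement of \cite[Section 3, Remark 1]{DJ}.

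The pair $(W,g')$ determines $X_1$, so $H(Z\mid W,\G)=0$. On the other hand, $W$ takes at most $2\bar P$ values, and given $X_1=x\ge1$ it is uniform on $x$ values. Therefore
\[
H(U\mid W)=H(X_1)-H(W)+H(W\mid X_1)\ge-1+\frac{\log\big((\bar P-1)!\big)}{\bar P}=\log\bar P-O(1),
\]
and \eqref{main} fails. For such a $W$ one should use the form in Remark \ref{remW}.

\subsection{The Remainder Is Sharp}
This example adapts the classical construction of thin Kakeya sets, in the form used by Keich \cite{Keich}. Take $N=2$, $Q=2^m$ and $W$ constant. Let $g_1$ and $g_2$ be independent and uniform on $[1,2]$ and $[-4,-3]$, respectively. From fair bits $B_1,\dots,B_m$, independent of each other and of $G$, form
\[
X_1=\sum_{i=1}^m B_i2^{m-i},\qquad X_2=\left\lfloor\sum_{i=1}^m\frac im B_i2^{m-i}\right\rfloor .
\]
With $\tau=g_1/|g_2|\in[1/4,2/3]$, the signal $Z$ is within $6$ of $|g_2|\sum_i(\tau-i/m)B_i2^{m-i}$. Put $r=\lceil\tau m\rceil$. The terms with $i>r$ have total magnitude at most
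\[
4\sum_{i>r}\frac{i-r+1}{m}\,2^{m-i}\le \frac{12\cdot 2^{m-r}}{m}.
\]
For large $m$ we have $2^{m-r}\ge m$. So, given $G$ and $B_1,\dots,B_r$, the signal $Z$ takes at most $25\cdot2^{m-r}/m$ values. Adding $r$ bits to describe $B_1,\dots,B_r$, we obtain
\[
H(Z\mid G)\le m-\log m+\log25\le H(U)-\log\log P+6 .
\]
Independent repetition over $n$ channel uses multiplies both sides by $n$. Thus the remainder $n\log\log P$ cannot be reduced in general, even by a constant factor.

\section{Conclusion}
The sum-set inequalities of \cite{DJ} express a balance between two quantities. A second codeword with the same image leaves about $\log R$ bits of the compared signals undetermined, and reveals about as many bits of the channel. Sampling that codeword from the posterior turns this balance into a proof. Apart from constants, the only loss is the cost of describing the scale $R$, and that loss is sometimes incurred.

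\appendix
\section{Proof of Theorem \ref{thm3}}\label{appA}

\subsection{Sketch of the Proof}
We first establish \eqref{idea} in the presence of side information. This leaves two conditional entropies, one of $U$ and one of $G$. We bound each by the logarithm of the size of its support, and add the two bounds.

\subsection{Resampling the Codeword}
Draw $X'$ from the conditional distribution of $X$ given $(Z,W,\G)$, independently of $X$ given these variables. Then $(X',Z,W,\G)$ has the same distribution as $(X,Z,W,\G)$. In particular, $X'$ and $X$ almost surely produce the same $Z$ in \eqref{Zk}.

Write $J=I(X;\G\mid W)$. The differential entropies below are finite, because $G$ is bounded, $h(G\mid W)>-\infty$, and $X,X'$ take finitely many values. We have
\begin{align}
H(Z\mid W,\G)&\ge I(X;X'\mid W,\G)\label{s1}\\
&=I(X;X',\G\mid W)-J\label{s2}\\
&\ge I(X;X'\mid W)+I(X;G\mid X',W)-J\label{s3}\\
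&\ge H(U\mid W)-H(U\mid X',W)+h(G\mid X',W)-h(G\mid X,X')-J.\label{s4}
\end{align}
Step \eqref{s1} is data processing, since $X-Z-X'$ is a Markov chain given $(W,\G)$. Steps \eqref{s2} and \eqref{s3} use the chain rule and $G\subset\G$. Step \eqref{s4} holds because $U$ is a function of $(X,W)$ and conditioning does not increase differential entropy. By the equality of distributions,
\[
h(G\mid X',W)=h(G\mid X,W)=h(G\mid W)-I(X;G\mid W)\ge-KNn\log f_{\max}-J.
\]
Hence
\begin{equation}\label{core}
H(Z\mid W,\G)\ge H(U\mid W)-2J-KNn\log f_{\max}-\Big[H(U\mid X',W)+h(G\mid X,X')\Big].
\end{equation}

\subsection{Bounding the Uncertainty in $U$}
Let $R_t$ be the smallest of $1,2,4,\dots$ that is strictly larger than $\|X(t)-X'(t)\|$. This distance is less than $Q^\Lambda$, so $R_t$ takes at most $2+\Lambda\log Q$ values. By subadditivity and Lemma \ref{count},
\begin{align}
H(U\mid X',W)&\le\sum_{t}H(R_t)+\sum_{t,k}H\big(U_k(t)\mid X'(t),R_t,W\big)\nonumber\\
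&\le n\log(2+\Lambda\log Q)+n\sum_k\big(l_k\log c+\epsilon_k\log Q\big)+K\sum_t\E\log R_t.\label{bU}
\end{align}

\subsection{Bounding the Uncertainty in $G$}
Fix $k$ and $t$, and condition on $(X,X')$. The two codewords give the same $Z_k(t)$, and each rounding changes a term by less than $1$. So $G_k(t)$ lies in the slab
\[
\Big\{g\in[-\Delta,\Delta]^N:\ \Big|\sum_jg_j\big(X_j(t)-X_j'(t)\big)\Big|\le2N\Big\}.
\]
This slab has volume at most $8N(2\Delta)^N/R_t$. The bound is clear if $R_t=1$. Otherwise $|X_j(t)-X'_j(t)|\ge R_t/2$ for some $j$, and fixing the other coordinates confines $g_j$ to an interval of length at most $8N/R_t$. Differential entropy is at most the logarithm of the volume of the support, so
\begin{equation}\label{bG}
h(G\mid X,X')\le\sum_{t,k}h\big(G_k(t)\mid X,X'\big)\le Kn\log\big(8N(2\Delta)^N\big)-K\sum_t\E\log R_t.
\end{equation}

\subsection{Adding the Two Bounds}
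In the sum of \eqref{bU} and \eqref{bG}, the terms containing $R_t$ cancel. Substituting this sum into \eqref{core} gives \eqref{explicit}.\hfill$\square$

\section{Proof of Lemma \ref{count}}\label{appB}
We suppress $k$ and $t$, and bound the number of values of each $Z_s=Z_{k,s}(t)$ in two ways.

\begin{enumerate}
\item \emph{$Z_s$ takes at most $cQ^{\T_s}$ values.} By two applications of \eqref{size}, every trimmed partition in \eqref{Zks} is at most $2Q^{\T_s}$. So $Z_s$ is an integer of magnitude at most $2MN\Delta Q^{\T_s}$.

\item \emph{$Z_s$ takes at most $c\rho_s$ values, where $\rho_s=\max(1,RQ^{-a_s})$.} Reduction modulo a positive integer maps an interval into at most two intervals of the same length. Now follow one term of \eqref{Zks}. The input $X_j$ lies in an interval of length $2R$. Its partition is formed by one reduction, a division by $\bar P^{\Lambda_{i-1}}\ge Q^{a_s}/2$, and a rounding. It therefore lies in two intervals of length $4RQ^{-a_s}+1\le5\rho_s$. Trimming is another reduction, division and rounding, which leaves four intervals of length $6\rho_s$. Multiplying by $\theta$ and rounding leaves four intervals of length $8\Delta\rho_s$. The sum of at most $MN$ such terms lies in $4^{MN}$ intervals of length $8MN\Delta\rho_s$, and these contain at most $c\rho_s$ integers.
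\end{enumerate}

If every $\rho_s$ equals $1$, the second bound shows that $(Z_1,\dots,Z_l)$ takes at most $c^l$ values. Otherwise let $s$ be the first index with $\rho_s>1$. (A similar first index organizes the case analysis in \cite[Appendix A.2]{DJ}.) Use the second bound for $Z_1,\dots,Z_s$ and the first bound for $Z_{s+1},\dots,Z_l$. The number of values is then at most
\[
c^{l}\,RQ^{-a_s}\,Q^{\T_{s+1}+\dots+\T_l}\le c^{l}Q^{\epsilon}R.\tag*{$\square$}
\]

\end{document}
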